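\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cor}{\mathbf k}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RR}{\mathrm R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\gc}{\gamma^{\circ a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\operatorname{\mu supp}}
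\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{{}^{t}\!}
\newcommand{\step}[1]{\par\smallskip\noindent(#1)\ }

\begin{document}

\title{Microlocal triangulations and stratifications of $\gamma$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a closed convex proper cone with non-empty interior in a real vector space $\V$. Kashiwara and Schapira showed that, for $\gamma$ polyhedral, a piecewise linear $\gamma$-sheaf is constant on the strata of a stratification by $\gamma$-locally closed convex polyhedra. We obtain this conclusion for every cone and every constructible $\gamma$-sheaf, after an arbitrarily small subanalytic isotopy through $\gamma$-sheaves. For a sheaf with compact support, the strata may be taken to be the half-open simplices of a triangulation. The main step is a triangulation theorem with control of the microsupport: any constructible sheaf on $\V$ is isotopic to a piecewise linear sheaf whose microsupport lies in a prescribed conic neighborhood of the original one.
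\end{abstract}

\tableofcontents

\section*{Introduction}

A constructible persistence module in one parameter is a direct sum of bars, that is, of constant sheaves on half-open intervals. In several parameters there is no such decomposition. One may still try to cut the parameter space into simple pieces, compatible with the order, on which the module is constant.

In the setting of Kashiwara and Schapira \cite{KS18}, the order on a vector space $\V$ is given by a closed convex proper cone $\gamma$ with non-empty interior. Modules are replaced by $\gamma$-sheaves, which are complexes of sheaves with microsupport in $\V\times\gc$. Two structure theorems are proved there, both for polyhedral $\gamma$. A piecewise linear (PL) $\gamma$-sheaf is constant on the strata of a stratification by $\gamma$-locally closed convex polyhedra \cite[Th.~3.17]{KS18}. A constructible $\gamma$-sheaf with $\gamma$-proper support is a limit of PL $\gamma$-sheaves for the convolution distance \cite[Cor.~2.12]{KS18}.

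The second theorem does not extend the first to constructible sheaves, because the convolution distance ignores topology at small scales: there are non-zero sheaves arbitrarily close to $0$. The classical triangulation theorem (see \cite[Prop.~8.2.5]{KS90}) retains the topology, but it gives no information on the microsupport, and its output need not be a $\gamma$-sheaf.

The PL theory was developed further in \cite{KS21}, where constant sheaves on $\gamma$-locally closed convex polyhedra are shown to generate the PL $\gamma$-sheaves. Miller \cite{Mi23} approaches compactly supported constructible $\gamma$-sheaves through tame modules over posets. His strata are subanalytic $\gamma$-locally closed sets whose shape and topology are not controlled; we do not use his results. Here we keep convex strata, drop both hypotheses of piecewise linearity, and replace approximation by isotopy.

\medskip
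The paper has three parts.
\begin{enumerate}[(a)]
\item In \S\,\ref{s:1} we fix notation and bound the microsupport of a uniform limit of direct images and of an inverse image by a Lipschitz map. These estimates are variants of results in \cite{GV22,AI22} and \cite{Ju16}; we include proofs.

\item In \S\,\ref{s:2} we prove the triangulation theorem (Theorem~\ref{th:tri}). Given a subanalytic stratification of $\V$, there is an arbitrarily small subanalytic isotopy which makes all strata PL and which, for all sheaves constructible along the stratification at once, keeps the microsupport arbitrarily close to the original one. No convexity assumption is made on the microsupport.

Triangulating by successive cones is a classical idea (see for instance \cite{Go78}). Our point is that the cones can be taken over polytopes on which the radial direction is almost tangent to all strata, so that coning hardly moves the microsupport. To remain subanalytic we use Valette's bi-Lipschitz triviality theorem \cite{Va05,Va21}.

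\item In \S\,\ref{s:3} we prove the main result (Theorem~\ref{th:main}). For any $\gamma$, any constructible $\gamma$-sheaf is carried, by an arbitrarily small subanalytic isotopy through $\gamma$-sheaves, to a sheaf which is constant on the strata of a stratification of $\V$ by $\gamma$-locally closed convex polyhedra. No isotopy is needed if the sheaf is PL. This contains both theorems of \cite{KS18} quoted above.

We then show that the strata may be taken to be half-open simplices (Theorem~\ref{th:simp}), adapting the ``tent pitching'' of space-time meshing \cite{US02}. We prove this refinement only for compact supports. Finally, examples show that simplices require an isotopy even for PL sheaves, and that the isotopy can in general be neither bi-Lipschitz nor asymptotic to the identity at infinity.
\end{enumerate}

\section{Microsupports and continuous maps}\label{s:1}

\subsection{Sheaves and stratifications}

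Our reference for sheaves is \cite{KS90}. We use the following conventions.
\begin{itemize}
\item $\cor$ is a field and $\V$ is a Euclidean space of dimension $n\ge1$. A \emph{sheaf} is an object of $\Db(\cor_\V)$. For a cone $\gamma$ we write $\gamma^a=-\gamma$ and $\gamma^\circ=\{\xi;\langle\xi,v\rangle\ge0\text{ for }v\in\gamma\}$.
\item $\ms(F)$ is the microsupport of $F$, and $\Sigma(F)$ is the set of $(x;\xi)\in\ms(F)$ with $|\xi|=1$. On $T^*\V$ we use the distance $d((x;\xi),(y;\eta))=|x-y|+|\xi-\eta|$.
\item A \emph{convex polyhedron} is a finite intersection of open or closed half-spaces, and a \emph{polytope} is a compact convex polyhedron. A \emph{PL set} is a locally finite union of convex polyhedra. A sheaf is \emph{PL} if it is constant on each member of a locally finite covering of $\V$ by convex polyhedra. On a convex polyhedron, a sheaf with locally constant cohomology is constant.
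\item Stratifications of $\V$ in \S\S\,\ref{s:1}--\ref{s:2} are subanalytic, locally finite, and satisfy the frontier condition. We write $\Db_\cS(\cor_\V)$ for the category of sheaves whose cohomology is locally constant on the strata of $\cS$.
\item Every locally finite family of subanalytic sets is compatible with a $\mu$-stratification $\cT$ \cite[Th.~8.3.20]{KS90}. The union $\Lambda_\cT$ of the conormal bundles of the strata is then closed, and contains $\ms(F)$ for $F\in\Db_\cT(\cor_\V)$ \cite[Prop.~8.4.1]{KS90}. Moreover $\cT$ satisfies Whitney's conditions (a) and (b) \cite{Tr89,Ve76}. We denote by $T_y$ the tangent space at $y$ to the stratum of $\cT$ through $y$.
\item An \emph{isotopy} is a continuous subanalytic map $[0,1]\times\V\to\V$, $(t,y)\mapsto h_t(y)$, such that each $h_t$ is a homeomorphism and $h_0=\id$. The sheaves $h_t^{-1}F$ are constructible if $F$ is.
\end{itemize}

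We say \emph{definable} for globally subanalytic. The next result is due to Valette \cite{Va05}; see \cite[Th.~5.5 and its proof]{Va21} for the version with several subsets. Without the Lipschitz property it is the definable form of Hardt's theorem \cite{Ha80}.

\begin{theorem}\label{th:val}
Let $A_1,\dots,A_l$ be definable subsets of $\R^d\times\R^m$. There is a finite definable partition of $\R^d$ and, for each piece $U$, a definable homeomorphism $(s,u)\mapsto(s,\psi(s,u))$ of $U\times\R^m$ with the following properties. Each $\psi(s,\cdot)$ is bi-Lipschitz, one of them is the identity, and whether $(s,\psi(s,u))$ belongs to $A_i$ does not depend on $s$.
\end{theorem}

\begin{lemma}\label{le:hom}
Let $H\colon\V\times[0,1]\to\V$ be continuous, and assume that each path $H(y,\cdot)$ stays in one stratum of $\cS$. Then $H(\cdot,0)^{-1}F\simeq H(\cdot,1)^{-1}F$ for $F\in\Db_\cS(\cor_\V)$.
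\end{lemma}
\begin{proof}
The cohomology of $H^{-1}F$ is constant on the fibers of $p\colon\V\times[0,1]\to\V$. Hence $H^{-1}F\simeq p^{-1}\RR p_*H^{-1}F$ by \cite[Prop.~2.7.8]{KS90}.
\end{proof}

\subsection{Limits and Lipschitz maps}

\begin{lemma}\label{le:lim}
Let $X$ be a closed subset of a Euclidean space and let $G\in\Db(\cor_X)$. Let $g_j,g\colon X\to\V$ be proper continuous maps such that $g_j\to g$ uniformly. If an open conic set $\Omega$ of non-zero covectors meets none of the sets $\ms(\RR g_{j*}G)$, then it does not meet $\ms(\RR g_*G)$.
\end{lemma}
\begin{proof}
(i) Let $(x_0;\xi_0)\in\Omega$ and put $\ell=\langle\xi_0,\cdot-x_0\rangle$. Choose an open ball $U$ around $x_0$ and a closed convex proper cone $\sigma$ with non-empty interior such that $\xi_0\in\Int\sigma^{\circ a}$ and $U\times(\sigma^{\circ a}\setminus\{0\})\subset\Omega$. Fix $v\in\Int\sigma$ and a small $a>0$. For $x$ near $x_0$ and $s\ge0$ small, the compact sets
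\[
K_s=(x-sv+\sigma)\cap\{\ell\ge-a-s\},\qquad L_s=K_s\cap\{\ell\le-a+s\}
\]
lie in $U$.

Put $F_j=\RR g_{j*}G$ and $Z=x-sv+\sigma$. Since $\ms(\cor_Z)\subset\V\times\sigma^\circ$, \cite[Prop.~5.4.14]{KS90} gives $\ms(F_j\otimes\cor_Z)\subset\ms(F_j)+\sigma^\circ$ over $U$. This set does not contain the covector $\xi_0$, because $\xi_0-\sigma^\circ\subset\sigma^{\circ a}\setminus\{0\}$. The microlocal Morse lemma \cite[Cor.~5.4.19]{KS90} applied to $\ell$ yields $\RR\Gamma_c(K_s\setminus L_s;F_j)=0$, that is,
\begin{equation}\label{eq:KL}
\RR\Gamma(g_j^{-1}K_s;G)\xrightarrow{\sim}\RR\Gamma(g_j^{-1}L_s;G).
\end{equation}

\step{ii} For $s<s'$, the sets $K_{s'}$ and $L_{s'}$ are neighborhoods of $K_s$ and $L_s$. Put $s_m=4^{-m}$ for large $m$, and choose $j_m$ such that
\[
g^{-1}K_{s_m/2}\subset g_{j_m}^{-1}K_{s_m}\subset g^{-1}K_{2s_m},
\]
and likewise for $L$. The compact sets in the middle decrease to $g^{-1}K_0$ and $g^{-1}L_0$. Passing to the limit in \eqref{eq:KL}, we get $\RR\Gamma(K_0;\RR g_*G)\xrightarrow{\sim}\RR\Gamma(L_0;\RR g_*G)$ for all $x$ near $x_0$. By \cite[Prop.~5.1.1\,(3)]{KS90}, this means $(x_0;\xi_0)\notin\ms(\RR g_*G)$.
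\end{proof}

Let $f\colon\V\to\V$ be locally Lipschitz, and of class $C^1$ outside a closed null set $N$. We denote by $\partial f(y)$ the convex hull of the limits of $df(y_j)$ for $y_j\to y$, $y_j\notin N$.

\begin{lemma}\label{le:lip}
Assume that $\tr A\eta\ne0$ whenever $A\in\partial f(y)$ and $(f(y);\eta)\in\Sigma(F)$. Then every $(y;\xi)\in\ms(f^{-1}F)$ satisfies $\xi=\tr A\eta$ for some $A\in\partial f(y)$ and $(f(y);\eta)\in\ms(F)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph of $f$ and let $J$ be a compact convex neighborhood of $\partial f(y)$. On a small closed ball $B$ around $y$, mollification gives smooth maps $f_j\to f$ with $df_j\in J$. Apply Lemma~\ref{le:lim} to the maps $(\id,f_j)\colon B\to\V\times\V$ and the sheaf $\cor_B$. Letting $J$ shrink, we find that the fiber of $\ms(\cor_\Gamma)$ at $(y,f(y))$ is contained in
\[
\{(-\tr A\eta,\eta);\ A\in\partial f(y),\ \eta\in\V^*\}.
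\]
Now $f^{-1}F\simeq\RR q_{1*}(\cor_\Gamma\otimes q_2^{-1}F)$, where $q_1,q_2$ are the projections. The hypothesis says that this tensor product is non-characteristic, and $q_1$ is proper on $\Gamma$. We conclude by \cite[Prop.~5.4.14, 5.4.4]{KS90}.
\end{proof}

\section{Triangulations with controlled microsupport}\label{s:2}

\subsection{Straight trivializations}

\begin{definition}
Let $y\in\V$ and let $E\subset\V$ be a linear subspace. A partition of $\V$ is \emph{straight along $E$ at $y$} if there is a subanalytic homeomorphism $\Psi$ from an open neighborhood of $0$ onto an open neighborhood of $y$, with $\Psi(0)=y$, such that for $p-q\in E$ near $0$:
\begin{enumerate}[(a)]
\item $\Psi(p)$ and $\Psi(q)$ lie in the same member of the partition,
\item $\Psi(p)-\Psi(q)=p-q+o(|p-q|)$ as $p,q\to0$.
\end{enumerate}
\end{definition}

This property passes to subspaces of $E$. It is preserved by analytic diffeomorphisms, $E$ being transformed by the differential.

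\begin{proposition}\label{pr:straight}
Every stratification $\cS$ is refined by a $\mu$-stratification $\cT$ such that $\cS$ is straight along $T_y$ at every point $y$.
\end{proposition}
\begin{proof}
(i) Consider a finite definable partition of $U\times\R^m$, with $U$ open in $\R^d$. We claim that it is straight along $\R^d\times\{0\}$ at $(s_0,0)$ for generic $s_0$, that is, for $s_0$ outside a definable set of dimension $<d$.

Apply Theorem~\ref{th:val} to the members of the partition and to $U\times\{0\}$. We may replace $U$ by an open piece, so that we have a trivialization $\psi$ with $\psi(s,0)=0$. The Lipschitz constant of $\psi(s,\cdot)$ is a definable function of $s$, hence is bounded near a generic $s_0$. Choose a Whitney stratification of the graph of $\psi$ compatible with $U\times\{0\}\times\{0\}$. For generic $s_0$, the stratum through $(s_0,0,0)$ is open in this subset.

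Let $D\subset U\times\R^m$ be a dense open definable set on which $\psi$ is $C^1$ and over which the graph lies in strata of maximal dimension. Let $(s_j,u_j)\to(s_0,0)$ in $D$. For each basis vector $e$ of $\R^d$, condition (a) gives $e_j\to e$ and $e'_j\to0$ with
\[
\partial_s\psi(s_j,u_j)\,e_j+\partial_u\psi(s_j,u_j)\,e'_j\to0.
\]
As $\partial_u\psi$ is bounded, $\partial_s\psi(s_j,u_j)\to0$. For generic $(s,s',u)$, all but finitely many points of $[s,s']\times\{u\}$ lie in $D$. By the mean value inequality and continuity, $\psi(s,u)-\psi(s',u)=o(|s-s'|)$ near $(s_0,0)$. So $\Psi(s,u)=(s_0+s,\psi(s_0+s,u))$ proves the claim.

\step{ii} Let $X\subset\V$ be closed subanalytic of dimension $\le d$. There is a closed subanalytic $X'\subset X$ of dimension $<d$ such that $X\setminus X'$ is a $d$-manifold and $\cS$ is straight along its tangent space at each of its points.

Indeed, cover $\V$ by a locally finite family of open balls. In each ball, up to a set of dimension $<d$, the set $X$ is a finite disjoint union of relatively open graphs of definable analytic maps over open subsets of coordinate $d$-planes. Flatten each graph by a fiberwise translation and apply (i). Then take for $X'$ the closure of the union of the exceptional sets.

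\step{iii} Put $X_n=\V$ and $X_{d-1}=X'_d$, and choose $\cT$ compatible with $\cS$ and the $X_d$. For $y\in X_d\setminus X_{d-1}$, the space $T_y$ is contained in the tangent space of $X_d$.
\end{proof}

\subsection{Adapted polytopes}

A \emph{pointed polytope} $(Q,x)$ is an $n$-dimensional polytope $Q$ with a point $x\in\Int Q$. We denote by $r$ the distance from $x$ to $\partial Q$. The \emph{gauge} $\rho\colon\V\to\R$ is defined by $\rho(x+s(z-x))=s$ for $z\in\partial Q$ and $s\ge0$. It is piecewise linear and $(1/r)$-Lipschitz, and $|y-x|\ge r\rho(y)$. For a family $(Q_i,x_i)$ we write $r_i,\rho_i$.

\begin{definition}
Let $\cT$ be a $\mu$-stratification and $\delta>0$. We say that $(Q,x)$ is \emph{$\delta$-adapted} to $\cT$ if $Q$ has diameter $\le\delta$, every stratum meeting $Q$ has $x$ in its closure, and
\begin{equation}\label{eq:adapt}
\operatorname{dist}(y-x,T_y)\le\delta\,r\rho(y)\quad\text{for all }y\in Q.
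\end{equation}
\end{definition}

\begin{proposition}\label{pr:cells}
Let $\delta\colon\V\to\R_{>0}$ be continuous. Then $\V$ is the union of a locally finite family of pointed polytopes $(Q_i,x_i)$ with disjoint interiors, such that $(Q_i,x_i)$ is $\delta_i$-adapted to $\cT$, where $\delta_i=\min_{Q_i}\delta$.
\end{proposition}
\begin{proof}
(i) Call a countable family $\cH$ of hyperplanes \emph{transverse} if every non-empty finite intersection of its members is transverse to all strata. If $\cH$ is transverse and $\cH_0$ is any countable family, then $\cH\cup(\cH_0+v)$ is transverse for almost all $v\in\V$. Indeed, let $M$ and $L$ be finite intersections of members of $\cH$ and $\cH_0$, and let $T$ be a stratum. By Sard's theorem, $L+v$ is transverse to the manifold $M\cap T$ for almost all $v$, and then $(L+v)\cap M$ is transverse to $T$.

Using a generic translate of a cubical grid, we are reduced to the following statement. If $R$ is an $n$-dimensional polytope cut out by a finite transverse family $\cH$ and $\delta$ is a constant, then $R$ is a finite union of $\delta$-adapted pointed polytopes with disjoint interiors. We prove it by induction on the number of strata meeting $R$.

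\step{ii} Among these strata choose $T$ of minimal dimension. Then $C=T\cap R$ is compact. Let $C_\lambda$ be the set of points of $C$ at distance $\ge\lambda$ from $\partial R$. There is a constant $A$ such that, for all small $\lambda$, every point of $C$ is within $A\lambda$ of $C_\lambda$.

To see this, let $z\in C$. The hyperplanes of the facets of $R$ through $z$ meet in an affine space transverse to $T$. Hence some vector of $T_z$ points strictly inward for all these facets. Extend it to a vector field on $T$ near $z$ and follow its flow for a time proportional to $\lambda$. This gives the assertion near $z$, and $C$ is compact.

\step{iii} Let $\{x_i\}$ be a maximal subset of $C_\lambda$ with mutual distances $\ge\lambda$. Every point of $C$ is within $(A+1)\lambda$ of some $x_i$. Let $P_i$ be the set of points of the cube with center $x_i$ and half-side $(A+2)\lambda$ which are at least as close to $x_i$ as to every other $x_j$. By (i), choose $v$ with $|v|\le\lambda/4$ such that the family $\cH'$, obtained by adding to $\cH$ the hyperplanes of the facets of the $P_i+v$, is transverse. Put
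\[
Q_i=R\cap(P_i+v).
\]
The $Q_i$ have disjoint interiors and cover all points of $R$ within $\lambda/2$ of $C$. Each $Q_i$ contains the ball of radius $\lambda/4$ around $x_i$ and lies in the ball of radius $A'\lambda$, with $A'$ independent of $\lambda$. In particular $|y-x_i|\le4A'r_i\rho_i(y)$.

By condition (b) and compactness, $\operatorname{dist}(y-x,T_y)=o(|y-x|)$ as $|y-x|\to0$, uniformly for $x\in C$. So \eqref{eq:adapt} holds for small $\lambda$. A stratum whose closure does not contain $T$ is at positive distance from $C$, and $\cT$ is locally finite. Hence the $(Q_i,x_i)$ are $\delta$-adapted for small $\lambda$.

\step{iv} The hyperplanes of $\cH'$ cut $R$ into $n$-dimensional polytopes. Those which are not contained in some $Q_i$ do not meet $T$, and the induction hypothesis applies to them.
\end{proof}

\begin{proposition}\label{pr:cone}
Let $\cS,\cT$ be as in Proposition~\ref{pr:straight} and let $(Q,x)$ be $1/4$-adapted to $\cT$. There is a subanalytic homeomorphism $c$ of $Q$ such that $\rho\circ c=\rho$, $c=\id$ on $\partial Q$, and for each $z\in\partial Q$ the set $c(]x,z])$ lies in one stratum of $\cS$.
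\end{proposition}
\begin{proof}
By Hardt's theorem, $\rho$ is definably trivial over some interval $]0,a_0]$, compatibly with $\cS$. It is enough to find such a trivialization near each level $a\in\,]0,1]$. Finitely many trivializations placed end to end then define $c$ on $Q\setminus\{x\}$, and $c$ extends continuously to $x$ since $\rho\circ c=\rho$.

\step{i} Let $y\in Z=\{\rho=a\}$. Choose $v\in T_y$ with $|v-(y-x)|\le ra/4$; then $v\ne0$. Let $\Psi$ be a chart, defined on a small ball, expressing that $\cS$ is straight along $\R v$ at $y$. We call the curves $\tau\mapsto\Psi(p+\tau v)$ the \emph{lines} of the chart. Each lies in a stratum of $\cS$.

If the ball is small enough, two points $z=\Psi(p)$ and $z'=\Psi(p+\tau v)$ with $\tau>0$ satisfy $|z'-z-\tau(z-x)|\le\tau ra/3$ and $\rho(z)\ge5a/6$. Hence
\[
\rho(z')\ge(1+\tau)\rho(z)-\tau a/3\ge\rho(z)+\tau a/2.
\]
So the lines are Lipschitz curves along which $\rho$ increases at rate at least $a/2$.

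\step{ii} Cover $Z$ by the images $O_1,\dots,O_N$ of such charts. Choose piecewise linear functions $\chi_j\ge0$ with compact support in $O_j$, whose sum is $\le1$, and equal to $1$ near $Z$. For small $|s|$ put
\[
f^s_j=\rho-s(\chi_1+\dots+\chi_j),\qquad Z_j^s=\{f_j^s=a\}.
\]
Then $Z_0^s=Z$ and $Z_N^s=\{\rho=a+s\}$, and all $f_j^s$ increase at rate at least $a/4$ along all lines.

The sets $Z_{j-1}^s$ and $Z_j^s$ coincide outside $\supp\chi_j$. If $z\in O_j$ belongs to one of them, the line of $O_j$ through $z$ meets the other at exactly one point, at parameter distance $\le4|s|\chi_j(z)/a$. This point exists in the chart for small $|s|$, because $\supp\chi_j$ is compact. We obtain a bijection $Z_{j-1}^s\to Z_j^s$ which preserves the strata of $\cS$ and is continuous and subanalytic in $(z,s)$. The composition of these bijections trivializes $\rho$ near the level $a$.
\end{proof}

\subsection{The triangulation theorem}

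Let $\cS$ be a stratification and let $\eps\colon\V\to\R_{>0}$ be continuous. A homeomorphism $h$ of $\V$ is called \emph{$\eps$-small} for $\cS$ if $|h(y)-y|\le\eps(y)$ for all $y$ and
\[
d\bigl((y;\xi),\Sigma(F)\bigr)\le\eps(y)\quad\text{for all }F\in\Db_\cS(\cor_\V)\text{ and }(y;\xi)\in\Sigma(h^{-1}F).
\]

\begin{theorem}[The triangulation theorem]\label{th:tri}
For any $\cS$ and $\eps$, there is an isotopy $h_t$ such that every $h_t$ is $\eps$-small for $\cS$ and $h_1^{-1}(S)$ is a PL set for every $S\in\cS$. In particular, $h_1^{-1}F$ is PL for every $F\in\Db_\cS(\cor_\V)$.
\end{theorem}
\begin{proof}
We prove the following statement by induction on $k$, for $-1\le k\le n$.
\begin{quote}
$(*)_k$ Let $\cS$ and $\eps$ be arbitrary. Let $\cP$ be a locally finite family of polytopes, and let $Y$ be a union of members of $\cP$ of dimension $\le k$. There is an isotopy of $\eps$-small homeomorphisms $h_t$, mapping each member of $\cP$ onto itself, such that $Y\cap h_1^{-1}(S)$ is PL for all $S\in\cS$.
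\end{quote}
For $k=-1$ take $h_t=\id$. The theorem is the case $k=n$, $Y=\V$. Assume $(*)_{k-1}$.

\step{i} We may assume that $\cP$ contains the faces of its members and, refining $\cS$, that each member of $\cP$ is a union of strata. Choose $\cT$ by Proposition~\ref{pr:straight}. Choose $(Q_i,x_i)$ by Proposition~\ref{pr:cells} for $\delta=\min(\eps/6,1/4)$, and $c_i$ by Proposition~\ref{pr:cone}.

A member $P$ of $\cP$ which meets $Q_i$ contains $x_i$. A ray issued from $x_i$ leaves $P$ at $x_i$ itself or through a face which does not contain $x_i$, and such a face misses $Q_i$. Therefore
\begin{equation}\label{eq:conic}
P\cap Q_i\text{ is the cone with vertex $x_i$ over }P\cap\partial Q_i.
\end{equation}
The intersection of $P$ with a facet of $Q_i$ has dimension $<\dim P$. Hence $Y'=Y\cap\bigcup_i\partial Q_i$ is a locally finite union of polytopes of dimension $\le k-1$. Let $\cP'$ consist of these polytopes, the $Q_i$, and the members of $\cP$.

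By \eqref{eq:adapt}, a unit covector $(z;\eta)\in\Lambda_\cT$ with $z\in\partial Q_i$ satisfies $|\langle\eta,z-x_i\rangle|\le\delta_ir_i$. Since $\Lambda_\cT$ is closed, there is a continuous $\eps'>0$, with $\eps'\le\delta_i$ on $Q_i$, such that
\begin{equation}\label{eq:radial}
|\langle\eta,z-x_i\rangle|\le2\delta_ir_i\quad\text{if }z\in\partial Q_i,\ |\eta|=1,\ d((z;\eta),\Lambda_\cT)\le\eps'(z).
\end{equation}
Apply $(*)_{k-1}$ to $\cS,\eps',\cP',Y'$, and let $g$ be the end of the resulting isotopy. It maps each $Q_i$, hence each $\partial Q_i$, onto itself. It remains to join $g$ to a suitable homeomorphism.

\step{ii} For $y\in Q_i$ and $s,t\in[0,1]$ put
\begin{gather*}
m_t(y)=\max(t,\rho_i(y)),\qquad\varphi_t(y)=x_i+\frac{y-x_i}{m_t(y)},\\
\kappa_s(y)=c_i\bigl(x_i+s(c_i^{-1}(y)-x_i)\bigr),\qquad g_t(y)=\kappa_{m_t(y)}\bigl(g(\varphi_t(y))\bigr).
\end{gather*}
Here $\varphi_0$ is not defined at $x_i$, and we set $g_0(x_i)=x_i$. For $s>0$, the map $\kappa_s$ is a homeomorphism of $Q_i$ onto $\{\rho_i\le s\}$ which multiplies $\rho_i$ by $s$ and preserves the strata of $\cS$.

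Thus $g_t$ maps $\{\rho_i\le t\}$, and each level $\{\rho_i=s\}$ with $t\le s\le1$, bijectively onto itself. It is subanalytic in $(t,y)$, and continuous, including at $(0,x_i)$ because $\rho_i(g_t(y))\le m_t(y)$. On $\partial Q_i$ we have $m_t=1$, $\varphi_t=\id$ and $g_t=g$. So these maps glue, and $g_t$ is a path of homeomorphisms of $\V$ with $g_1=g$.

By \eqref{eq:conic}, $g_t$ maps each member of $\cP$ onto itself. Since it preserves each $Q_i$, we have $|g_t(y)-y|\le\delta(y)$.

\step{iii} For $y\in Q_i\setminus\{x_i\}$, the points $g_0(y)$ and $g(\varphi_0(y))$ lie in the same stratum of $\cS$. By \eqref{eq:conic}, the set $Y\cap g_0^{-1}(S)\cap Q_i$ is therefore, apart from $x_i$, the union of the segments $]x_i,z]$ with $z\in Y'\cap g^{-1}(S)\cap\partial Q_i$. This last set is PL. Hence $Y\cap g_0^{-1}(S)$ is PL.

\step{iv} Let $F\in\Db_\cS(\cor_\V)$, put $F'=g^{-1}F$, and let $t>0$. The maps
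\[
y\mapsto\kappa_{1-\theta+\theta m_t(y)}\bigl(g(\varphi_t(y))\bigr),\qquad0\le\theta\le1,
\]
form a homotopy from $g\circ\varphi_t$ to $g_t$ along the strata. By Lemma~\ref{le:hom},
\[
g_t^{-1}F\simeq\varphi_t^{-1}F'.
\]
The map $\varphi_t$ is locally Lipschitz and piecewise smooth. Where $\rho_i<t$, its differential is $\id/t$. At the smooth points $y\in Q_i$ where $\rho_i>t$, we have $\varphi_t(y)\in\partial Q_i$ and
\[
\tr d\varphi_t(y)\,\eta=\frac1{m_t(y)}\Bigl(\eta-\langle\eta,\varphi_t(y)-x_i\rangle\,d\rho_i(y)\Bigr),\qquad|d\rho_i|\le1/r_i.
\]
Since $g$ is $\eps'$-small and $\ms(F)\subset\Lambda_\cT$, estimate \eqref{eq:radial} applies to the covectors of $\Sigma(F')$ over $\partial Q_i$. Take limits and convex combinations of the differentials, noting that $m_t$ is continuous on $\V$. For every $y\in\V$, $A\in\partial\varphi_t(y)$ and $(\varphi_t(y);\eta)\in\Sigma(F')$, we obtain
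\[
m_t(y)\,\tr A\eta=\eta+\zeta\quad\text{with }|\zeta|\le2\delta(y)\le1/2.
\]
So Lemma~\ref{le:lip} applies. For each $(y;\xi)\in\Sigma(g_t^{-1}F)$ it gives $(\varphi_t(y);\eta)\in\Sigma(F')$ with $|\xi-\eta|\le4\delta(y)$. If $y\in Q_i$, then $\varphi_t(y)\in Q_i$, and
\[
d\bigl((y;\xi),\Sigma(F)\bigr)\le4\delta(y)+|\varphi_t(y)-y|+\eps'(\varphi_t(y))\le6\delta(y)\le\eps(y).
\]
Thus $g_t$ is $\eps$-small for $t>0$.

\step{v} The homeomorphisms $g_t$ and $g_0$ agree outside the sets $\{\rho_i\le t\}$, which they both preserve and which have diameter $\le t$. So the inverse of $g_t$ converges uniformly to the inverse of $g_0$ as $t\to0$. Now $g_t^{-1}F$ is the direct image of $F$ by the inverse of $g_t$, and the condition $d((y;\xi),\Sigma(F))>\eps(y)$ is open. By Lemma~\ref{le:lim}, $g_0$ is $\eps$-small.

The isotopy from $\id$ to $g$, followed by the path from $g_1$ to $g_0$, proves $(*)_k$.
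\end{proof}

\begin{corollary}
Let $F$ be a constructible sheaf with compact support and let $\eps>0$. There is an isotopy with $|h_t-\id|\le\eps$ such that $h_1^{-1}F$ is PL and the Hausdorff distance between $\Sigma(h_t^{-1}F)$ and $\Sigma(F)$ is at most $\eps$ for all $t$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:tri} with the constants $1/j$. If the assertion failed for all large $j$, compactness of $\Sigma(F)$ would give homeomorphisms $g_j\to\id$ and a neighborhood of a point of $\Sigma(F)$ missing all $\Sigma(g_j^{-1}F)$. This contradicts Lemma~\ref{le:lim}.
\end{proof}

\section{Stratifications of $\gamma$-sheaves}\label{s:3}

From now on, $\gamma\subset\V$ is a closed convex proper cone with non-empty interior. It is not assumed to be polyhedral, or even subanalytic. A \emph{$\gamma$-sheaf} is a sheaf with microsupport in $\V\times\gc$. We call it \emph{strict} if all non-zero covectors of its microsupport lie in $\Int\gc$.

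A set is \emph{$\gamma$-open} if it is open and stable by adding $\gamma$, and \emph{$\gamma$-closed} if it is closed and stable by adding $\gamma^a$. It is \emph{$\gamma$-locally closed} if it is the intersection of two such sets, one of each kind. In that case its constant sheaf is a $\gamma$-sheaf \cite[Cor.~1.8]{KS18}.

\subsection{The piecewise linear case}

Fix $e\in\Int\gamma^a$. A hyperplane, or a facet, is \emph{spacelike} if it has a conormal vector in $\Int\gc$. For an $n$-dimensional polytope $P$, the associated \emph{half-open} polytope is
\[
P^\flat=\{y;\ y+\tau e\in\Int P\text{ for all small }\tau>0\}.
\]
If the facets of $P$ are spacelike, then $P^\flat$ is $P$ with its upper facets removed, and is $\gamma$-locally closed. Conversely, let $Z$ be a non-empty bounded $\gamma$-locally closed convex polyhedron. Writing $Z$ as the intersection of a $\gamma$-open set and a $\gamma$-closed set shows that $Z=(\overline Z)^\flat$.

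We use the following result \cite[Th.~3.17, Lem.~3.16]{KS18}. If $\gamma$ is polyhedral and $H$ is a constructible PL $\gamma$-sheaf, there is a locally finite family of disjoint $\gamma$-locally closed convex polyhedra in $\supp H$ such that $H$ is constant on each of them and vanishes outside their union.

\begin{proposition}\label{pr:PL}
Let $G$ be a constructible PL $\gamma$-sheaf. There is a locally finite partition of $\V$ into bounded $\gamma$-locally closed convex polyhedra on each of which $G$ is constant. If $G$ is strict, their facets may be taken spacelike.
\end{proposition}
\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_n$ of $\V^*$ in $\Int\gc$. The sets $K=\bigcap_j\{m_j\le\lambda_j<m_j+1\}$, for $m\in\Z^n$, partition $\V$. We treat each of them separately.

The sheaf $H=(G\oplus\cor_\V)\otimes\cor_K$ is a PL $\gamma$-sheaf with compact support, strict if $G$ is \cite[Prop.~5.4.14]{KS90}. Its microsupport is a finite union of convex polyhedra \cite[Th.~2.5]{KS21}. Hence the closed convex cone generated by the $\lambda_j$ and the covectors of $\ms(H)$ is polyhedral. It has the form $\gamma_1^{\circ a}$, where $\gamma_1\supset\gamma$ is a proper polyhedral cone. In the strict case, $\gamma_1^{\circ a}\setminus\{0\}\subset\Int\gc$.

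Apply the result quoted above to $H$ and $\gamma_1$. We get finitely many disjoint $\gamma_1$-locally closed convex polyhedra $Z\subset\overline K$ which cover $K$. They are $\gamma$-locally closed. Each has non-empty interior, so it meets $K$; since $H$ is constant on it, it lies in $K$. The direct summand $G|_Z$ of $H|_Z$ is constant. Finally $\ms(\cor_Z)\subset\V\times\gamma_1^{\circ a}$, so the facets of $Z$ are spacelike in the strict case.
\end{proof}

\subsection{The stratification theorem}

\begin{theorem}[The stratification theorem]\label{th:main}
Let $F$ be a constructible $\gamma$-sheaf and let $\eps>0$. There is an isotopy $h_t$ with $|h_t-\id|\le\eps$ such that:
\begin{enumerate}[\rm(a)]
\item $h_t^{-1}F$ is a constructible $\gamma$-sheaf for every $t$;
\item $h_1^{-1}F$ is constant on each member of a locally finite partition of $\V$ into bounded $\gamma$-locally closed convex polyhedra with spacelike facets.
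\end{enumerate}
If $F$ is PL and the facets are not required to be spacelike, one may take $h_t=\id$.
\end{theorem}
\begin{proof}
The last assertion is Proposition~\ref{pr:PL}.

\step{i} We first make $F$ strict. Choose $\lambda\in\Int\gc$, put $\psi(\tau)=\tau/\sqrt{1+\tau^2}$ and $a=\eps/(2|e|)$, and define
\[
g_s(x)=x+sa\,\psi(\langle\lambda,x\rangle)\,e,\qquad0\le s\le1.
\]
Since $\psi'>0$ and $\langle\lambda,e\rangle>0$, this is an isotopy of analytic diffeomorphisms, and $|g_s-\id|\le\eps/2$. For $\xi\in\gc\setminus\{0\}$ we have $\langle\xi,e\rangle>0$. Hence, for $s>0$,
\[
\tr dg_s(x)\,\xi=\xi+sa\,\psi'(\langle\lambda,x\rangle)\langle\xi,e\rangle\,\lambda\ \in\ \Int\gc.
\]
So $g_s^{-1}F$ is a strict $\gamma$-sheaf for $s>0$. Put $F_1=g_1^{-1}F$.

\step{ii} The closed set $\Sigma(F_1)$ lies in the open set $\V\times\Int\gc$. There is therefore a continuous function $0<\eps_1\le\eps/2$ such that $\xi\in\Int\gc$ whenever $|\xi|=1$ and $d((y;\xi),\Sigma(F_1))\le\eps_1(y)$. Apply Theorem~\ref{th:tri} to $\eps_1$ and a stratification along which $F_1$ is constructible. We get an isotopy $h'_t$ such that all $h_t'^{-1}F_1$ are strict $\gamma$-sheaves and $h_1'^{-1}F_1$ is PL.

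Let $h_t$ be the isotopy $g_s$ followed by $g_1\circ h'_t$. Then (a) holds, and (b) follows from Proposition~\ref{pr:PL}.
\end{proof}

By the stability theorem \cite[Th.~2.7]{KS18}, the convolution distance between $F$ and $h_1^{-1}F$ is at most $\eps$. So Theorem~\ref{th:main} also gives the approximation result \cite[Cor.~2.12]{KS18}, with no hypothesis on the cone or the support, and with an approximating sheaf of the same topological type as $F$.

\subsection{Half-open simplices}

\begin{theorem}\label{th:simp}
Let $F$ be a constructible $\gamma$-sheaf with compact support and let $\eps>0$. There exist an isotopy $h_t$ with $|h_t-\id|\le\eps$, and a finite simplicial complex in $\V$ of pure dimension $n$ whose $(n-1)$-simplices are spacelike, such that:
\begin{enumerate}[\rm(a)]
\item $h_t^{-1}F$ is a constructible $\gamma$-sheaf for every $t$;
\item $h_1^{-1}F$ is constant on $\Delta^\flat$ for every $n$-simplex $\Delta$, and vanishes outside the union of these sets.
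\end{enumerate}
The sets $\Delta^\flat$ are pairwise disjoint and $\gamma$-locally closed.
\end{theorem}
\begin{proof}
For $n=1$ this is Theorem~\ref{th:main}, so let $n\ge2$. By that theorem we may replace $F$ by a compactly supported sheaf $G$ as in its assertion (b).

Write $\V=\W\times\R$ with coordinates $(w,t)$, so that $e=(0,1)$ and $dt\in\Int\gc$. The set $C=\{p\in\W^*;\ dt-p\in\Int\gc\}$ is an open convex neighborhood of $0$. The spacelike hyperplanes are the graphs of the affine functions with differential in $C$.

Call a function on $\W$ \emph{spacelike} if it is continuous and piecewise affine, with finitely many pieces and with differentials in $C$. Its epigraph is then $\gamma$-closed. For spacelike $f\le f'$, the \emph{lens}
\[
[f,f'[\;=\{(w,t);\ f(w)\le t<f'(w)\}
\]
is therefore $\gamma$-locally closed.

\step{i} There are compactly supported spacelike functions $f_0\le\dots\le f_{N+1}$ such that $G$ is constant on each connected component of each lens $[f_j,f_{j+1}[$, and vanishes outside these lenses.

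Indeed, $G$ is non-zero on finitely many members of the partition. Let $a_1,\dots,a_N$ be affine functions whose graphs carry their facets. Then $G$ is constant on the fibers of the map $I(w,t)=\{i;\ a_i(w)\le t\}$. Put
\[
f_{N+1}=-f_0=\beta\max(0,R-\|w\|_\infty),
\]
with $\beta$ small and then $R$ large, so that these functions are spacelike and $\supp G\subset[f_0,f_{N+1}[$. For $1\le j\le N$, let $f_j(w)$ be the $j$-th smallest of the $a_i(w)$, truncated to the interval $[f_0(w),f_{N+1}(w)]$. On $[f_j,f_{j+1}[$ the set $I$ has exactly $j$ elements. Since $I(y')\subset I(y)$ for $y'$ near $y$, the map $I$ is locally constant on this lens, as required.

\step{ii} Put $A_j=\{f_j=f_{j+1}\}$. Suppose that $f'_0\le\dots\le f'_{N+1}$ are spacelike, that $|f'_j-f_j|\le\eps$, and that $\{f'_j=f'_{j+1}\}=A_j$. The functions $f_j^\theta=(1-\theta)f_j+\theta f'_j$, $0\le\theta\le1$, have the same properties.

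Let $k_\theta$ preserve each vertical line, send $(w,f_j^\theta(w))$ to $(w,f_j(w))$, be affine between consecutive such points, and be a translation below the first and above the last. This is a semialgebraic isotopy with $|k_\theta-\id|\le\eps$.

The sheaf $k_\theta^{-1}G$ is constant on the components of the lenses $[f_j^\theta,f_{j+1}^\theta[$ and vanishes elsewhere. It is thus an iterated extension of constant sheaves on such components. The constant sheaf $\cor_Z$ on a component $Z$ is a direct summand of that of the lens, so $k_\theta^{-1}G$ is a $\gamma$-sheaf.

It remains to find functions $f'_j$ whose lenses are unions of half-open simplices of a complex as in the statement.

\step{iii} For small $\alpha>0$ put $\tilde f_j=\max_{0\le i\le j}(f_i-i\alpha)$. These functions are spacelike, increase with $j$, and are within $(N+1)\alpha$ of $f_j$. Moreover $\tilde f_{j+1}=\tilde f_j$ wherever $f_{j+1}-f_j\le\alpha$. Mollifying them with a common kernel of small radius gives smooth compactly supported functions $u_0\le\dots\le u_{N+1}$ such that
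\[
|u_j-f_j|\le\eps/2,\qquad u_j=u_{j+1}\text{ on }A_j,\qquad du_j\in C_0,
\]
where $C_0\subset C$ is compact and convex.

Let $B\subset\W$ be a cube containing the supports of all $f_j$ and $u_j$ in its interior. Triangulate $B$ so that each $A_j\cap B$ is a full subcomplex, and take the edgewise subdivision of large order $1/r$ \cite{EG00}. The subcomplexes remain full. Every simplex is a translate of $r\sigma$, with $\sigma$ in a finite list independent of $r$. Below, the constants in $O(\cdot)$ do not depend on $r$.

For a vertex $v$ put
\[
n_j(v)=0\ \text{ if }v\in A_j,\qquad n_j(v)=1+\bigl\lfloor(u_{j+1}(v)-u_j(v))/r^2\bigr\rfloor\ \text{ otherwise}.
\]
Define $f'_j$ to be affine on the simplices and zero outside $B$, with $f'_0(v)=u_0(v)$ and $f'_{j+1}(v)=f'_j(v)+r^2n_j(v)$. By fullness, $\{f'_j=f'_{j+1}\}=A_j$. Also $f'_j=u_j+O(r^2)$.

We pass from $f'_j$ to $f'_{j+1}$ by raising one vertex at a time by $r^2$. The $l$-th raise of $v$ is performed at time $\theta=l/n_j(v)$, ties being broken arbitrarily. At time $\theta$, the value at each vertex is within $O(r^2)$ of that of $u^\theta=(1-\theta)u_j+\theta u_{j+1}$. So the differentials of all intermediate functions are within $O(r)$ of $C_0$. For small $r$ these functions, and in particular the $f'_j$, are spacelike, and $|f'_j-f_j|\le\eps$.

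\step{iv} The lens between two successive intermediate functions lies over the star of the raised vertex $v$. We call its closure a \emph{tent}. Let $t_v$ be the height of $v$ before the raise, put $p=du^\theta(v)$, and use the affine coordinates
\[
\tilde w=(w-v)/r,\qquad\tilde t=\bigl(t-t_v-p(w-v)\bigr)/r^2.
\]
In these coordinates the star belongs to a finite list, and all vertices of the tent have height $O(1)$. The lower faces pass through $(0,0)$ and the upper faces through $(0,1)$. Their slopes are bounded by a constant $M$ independent of $r$.

Fix $w_0\in\W$, interior to all stars of the list, with $M|w_0|\le1/4$, and lying on no hyperplane spanned by an $(n-2)$-simplex of these stars. The point $b=(w_0,1/2)$ is strictly above the planes of the lower faces and strictly below those of the upper faces. Hence the tent is triangulated by the cone from $b$ over its boundary.

The $(n-1)$-simplices containing $b$ project onto non-degenerate simplices from a finite list, and their vertices have bounded heights. Their slopes are thus $O(1)$. In the original coordinates their differentials are $p+O(r)$, so they are spacelike for small $r$.

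Two tents meet along common simplices of their boundaries, so these triangulations form a simplicial complex. No $(n-1)$-simplex is vertical. Hence each lens between successive intermediate functions is the disjoint union of the $\Delta^\flat$, for $\Delta$ an $n$-simplex of its tent. The same follows for the lenses $[f'_j,f'_{j+1}[$, which completes the proof.
\end{proof}

\subsection{Examples}

An isotopy is clearly needed in Theorem~\ref{th:main} when $F$ is not PL. The following examples mark three further limits.

\begin{example}
Theorem~\ref{th:simp} is false without an isotopy, even when $\gamma$ is polyhedral and $F$ is PL. In $\R^3$ take $\gamma^a=\{t\ge\max(|w_1|,|w_2|)\}$, $Z=\gamma^a\cap\{t<1\}$ and $F=\cor_Z$. A $\gamma$-locally closed set containing $0$ contains a neighborhood of $0$ in $\gamma^a$. If $F$ is constant on it, it is also contained in $Z$. It then has four facets at $0$, so it is not a half-open simplex.
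\end{example}

\begin{example}
In Theorem~\ref{th:main}, unlike Theorem~\ref{th:tri}, the constant $\eps$ cannot be replaced by a function tending to $0$ at infinity. Take $\gamma=(\R_{\le0})^3$, $D=\{w_2\ge\sqrt{1+w_1^2}-w_1\}\subset\R^2$ and $F=\cor_{D\times\R}$. Let $h$ be a homeomorphism such that $h(y)-y\to0$ at infinity and $h^{-1}F$ is a $\gamma$-sheaf.

The set $Z=h^{-1}(D\times\R)$ is the support of a global section of $h^{-1}F$, hence is $\gamma$-closed by \cite[Cor.~1.6]{KS18}. So its slices $Z_t\subset\R^2$ increase with $t$. A point outside $D$ is outside $Z_t$ for $t\gg0$, hence for all $t$. A point of $\Int D$ is in $Z_t$ for $t\ll0$, hence for all $t$. Therefore $Z=D\times\R$, and $h^{-1}F$ is not PL.
\end{example}

\begin{example}
The homeomorphism $h_1$ cannot in general be bi-Lipschitz. In $\R^2$ take $\gamma^a=\{t\ge|w|\}$ and
\[
Z=\{0<w<1,\ 0\le t<\min(w^2,(1-w)^2)\}.
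\]
This set is $\gamma$-locally closed. The origin is in the closure of its interior, and $Z$ has density zero there. Bi-Lipschitz homeomorphisms preserve both properties, and no PL set has them at the same point.
\end{example}

\end{document}
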